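\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\ii}{\mathbf i}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Inverse Jacobian multipliers and centers]{Inverse Jacobian multipliers and centers on center manifolds with arbitrary hyperbolic part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34A34, 34C14, 37C10, 37G05.}
\keywords{Inverse Jacobian multiplier; center manifold; center; focus; resonance.}

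\begin{abstract}
We study analytic systems in $\R^n$ at a singularity with one pair of pure imaginary eigenvalues and a hyperbolic block $A$. X.~Zhang characterized the centers on the center manifold by analytic inverse Jacobian multipliers when $A$ is nonresonant, diagonalizable, and has its spectrum on one side of the imaginary axis. We first give an analytic characterization which allows all resonances and Jordan blocks. Then we give a characterization by continuous multipliers for every hyperbolic $A$, and by $C^k$ multipliers for every nonresonant $A$. Finally we show that smoothness has to be given up: for each $A$ with eigenvalues on both sides of the axis there is a center whose $C^\infty$ multipliers are all flat.
\end{abstract}

\maketitle

\section{Background and main results}\label{s1}

There are two classical ways to recognize a nondegenerate center of a planar analytic system. Poincar\'e's criterion asks for an analytic first integral. Reeb's criterion \cite{Re} asks for an analytic inverse integrating factor which does not vanish at the singularity. This paper concerns the second criterion in higher dimension.

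Let $d=n-2\ge1$, and let $\X$ be the vector field of the real analytic system
\begin{equation}\label{e1}
\dot x=-y+F_1(x,y,z),\quad \dot y=x+F_2(x,y,z),\quad \dot z=Az+F_3(x,y,z),
\end{equation}
where $z\in\R^d$ and $F_j=O(|(x,y,z)|^2)$. Throughout, $A$ is \emph{hyperbolic}: its eigenvalues $\lambda=(\lambda_1,\dots,\lambda_d)$, listed with multiplicity, have nonzero real parts. We write $\vp_t$ for the flow and
\[
s=(x,y),\qquad u=x+\ii y,\qquad v=x-\ii y,\qquad \rho=uv=x^2+y^2 .
\]
A \emph{center manifold} is a locally invariant $C^2$ graph $\M=\{z=h(s)\}$ tangent to the $s$ plane at the origin. In a formal Poincar\'e--Dulac normal form of \eqref{e1} the $s$ plane is invariant, and on it $\dot\rho=\gamma(\rho)$ for a real formal series $\gamma$. We shall use the following classical alternative, see \cite{Au,Bi,Si}.

\smallskip
\noindent{\bf Lyapunov center--focus Theorem.} {\it If $\gamma=0$, then the center manifold is unique and analytic, and the origin is a center on it. If $\gamma=c\rho^l+\cdots$ with $c\ne0$ and $l\ge2$, then the origin is a focus, said to be of order $l-1$, on every center manifold.}
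\smallskip

An \emph{inverse Jacobian multiplier}, or briefly a \emph{multiplier}, is a real germ $J$ at the origin with
\[
\X(J)=J\dv\X .
\]
This equation makes sense for formal series. It also makes sense for continuous functions, with $\X(J)$ the derivative along orbits. For functions it is equivalent to
\begin{equation}\label{flow}
J\circ\vp_t=J\,\det D\vp_t .
\end{equation}
We say that $J$ has \emph{product form}, analytic or of class $C^k$, if
\begin{equation}\label{prod}
J=f_1\cdots f_d\,V,\qquad f_j=\zeta_j(z)+O(|(x,y,z)|^2),\qquad V(0)=1,
\end{equation}
with factors of that class. Here $\zeta_1,\dots,\zeta_d$ are independent complex linear forms, $V$ is real, and the nonreal $f_j$ come in conjugate pairs.

Three conditions on $A$ will appear.
\begin{itemize}
\item[$(S)$] The numbers $\re\lambda_j$ all have the same sign.
\item[$(H)$] $\lambda_j-\langle\kappa,\lambda\rangle\notin\ii\Z$ for all $j$ and all $\kappa\in\Z_+^d$ other than the unit vector $e_j$.
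\item[$(H_0)$] $\lambda_j-\lambda_k\notin\ii\Z$ for $j\ne k$.
\end{itemize}
Condition $(H)$ implies $(H_0)$, which is open and dense and makes $A$ diagonalizable.

Buic\u a, Garc\'ia and Maza \cite{BGM12} extended Reeb's criterion to $n=3$, where all three conditions are automatic. In arbitrary dimension there is the following result \cite[Theorem 1.1]{Zh14}.

\smallskip
\noindent{\bf Zhang center Theorem.} {\it Under $(H)$ and $(S)$, the origin is a center on the center manifold if and only if \eqref{e1} has an analytic multiplier of product form. Such a multiplier vanishes on the center manifold.}
\smallskip

We have written $(H)$ in the form needed for the normal form in \cite[Lemma 2.2]{Zh14}. It does not follow from $(S)$ and diagonalizability, as $\lambda=(-1,-2)$ shows. Later work has treated formal multipliers of normal forms \cite{KWZ}, and Hopf--zero and nilpotent singularities in $\R^3$ \cite{AFGG,PQ}. As far as we know, Zhang's theorem has remained the most general criterion of this kind for \eqref{e1}. We shall dispense with both of its hypotheses, and determine when its conclusion has to change.

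Our first result removes $(H)$ in the analytic class. Let $r(A)$ be the number of elements of
\[
\mathcal R=\{\kappa\in\Z_+^d:\ \langle\kappa,\lambda\rangle-\tr A\in\ii\Z\}.
\]
This set contains $(1,\dots,1)$. Under $(S)$ it is finite, and generically $r(A)=1$.

\begin{theorem}\label{t1}
Let $A$ be any matrix satisfying $(S)$.
\begin{itemize}
\item[$(a)$] If the origin is a center on the center manifold, then \eqref{e1} has a nonzero analytic multiplier. More precisely, there is an analytic first integral $\Phi=x^2+y^2+\cdots$ such that the analytic multipliers form a free $\R\{\Phi\}$--module of rank between $1$ and $r(A)$. They all vanish on the center manifold.
\item[$(b)$] If the origin is a focus, then the formal multipliers form a real vector space of dimension at most $r(A)$.
\end{itemize}
Thus the origin is a center if and only if \eqref{e1} has $r(A)+1$ linearly independent analytic multipliers.
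\end{theorem}

Some change in the shape of the criterion is forced. Without $(H)$ it can happen that every analytic multiplier of a center is also a multiplier of a focus with the same linear part (Example \ref{x1}). The bound in $(b)$ is attained for every real diagonal $A$, and a focus may have no nonzero formal multiplier at all (Examples \ref{x2} and \ref{x3}).

Next we remove $(S)$. Fix a center manifold $\M$ and put $w=z-h(s)$. We call a continuous multiplier \emph{regular} along $\M$ if
\[
J=P_J(s;w)+o(|w|^d)\qquad\text{as } w\to0,\ \text{uniformly for small } s,
\]
where the \emph{principal part} $P_J$ is a form of degree $d$ in $w$ with coefficients continuous in $s$. If $\|P_J(s;\cdot)\|/\rho^{\mu}$ lies between two positive constants for small $s\neq0$, we say that $J$ has \emph{vanishing multiplicity} $\mu$. For the multipliers of \cite[Theorem 1.2]{Zh14} this agrees with the definition given there.

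A form of degree $d$ on $\C^d$ is \emph{semistable} if $0$ is not in the closure of its $SL(d,\C)$--orbit. By a theorem of Hilbert \cite{MFK}, this holds exactly when some homogeneous $SL(d,\C)$--invariant polynomial of positive degree does not vanish at the form. Products of $d$ independent linear forms are semistable, and so are all forms with nonzero discriminant.

\begin{theorem}\label{t2}
Let $A$ be any hyperbolic matrix and let $J$ be a multiplier which is regular along $\M$.
\begin{itemize}
\item[$(a)$] If $P_J(0;\cdot)$ is semistable, then the origin is a center on $\M$.
\item[$(b)$] Suppose that the origin is a focus of order $l-1$ and that $\M$ is of class $C^{2l+2}$. If $\rho^{-\mu}P_J(s;\cdot)$ tends to a semistable form as $s\to0$, then $\mu=l$.
\end{itemize}
\end{theorem}

Statement $(b)$ extends to all hyperbolic $A$ the identity on which the cyclicity theorems of \cite{BGM14,Zh14} rest. Our third result supplies the existence statements.

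\begin{theorem}\label{t3}
Let $A$ be any hyperbolic matrix and let $\M$ be a center manifold.
\begin{itemize}
\item[$(a)$] The origin is a center if and only if the multipliers regular along $\M$ have infinitely many different vanishing multiplicities. For a focus there are at most $\binom{2d-1}{d}$ of them.
\item[$(b)$] Under $(H_0)$, the origin is a center if and only if there is a regular multiplier with $P_J(0;\cdot)=\zeta_1\cdots\zeta_d$, for some independent linear forms $\zeta_j$.
\item[$(c)$] Under $(H)$, for each integer $k\ge2$, the origin is a center if and only if there is a $C^k$ multiplier of product form. If $(S)$ also holds, this multiplier can be taken analytic.
\end{itemize}
\end{theorem}

The last sentence of $(c)$ is Zhang's theorem. The multipliers that we construct in $(a)$ and $(b)$ are continuous, and we do not know whether they can always be chosen $C^1$. In general they cannot be $C^\infty$, by our last result.

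\begin{theorem}\label{t4}
Fix a hyperbolic matrix $A$.
\begin{itemize}
\item[$(a)$] If $(S)$ fails, there is a system \eqref{e1} with a center whose $C^\infty$ multipliers are all flat at the origin. Hence every center \eqref{e1} has a nonzero analytic multiplier if and only if $A$ satisfies $(S)$.
\item[$(b)$] Every center \eqref{e1} has an analytic multiplier of product form if and only if $A$ satisfies both $(S)$ and $(H)$.
\end{itemize}
\end{theorem}

The existence proof in \cite{Zh14} passes through a convergent normal form which is linear and diagonal in $z$. We use instead the following fact: for every invertible $d\times d$ matrix $B$, the map $P\mapsto (P\circ B)/\det B$ on forms of degree $d$ has the eigenvalue $1$. We apply it to the monodromy matrices of the periodic orbits.

Several other tools are borrowed. Solving cohomological equations by splitting the right hand side and integrating along orbits is the method of smooth normal form theory \cite{St,Ta,IY}, and the existence part of Theorem \ref{t3}$(c)$ is close to the finitely smooth normal forms of \cite{Ta,IY}. It is also familiar from that theory that eigenvalues crossing infinitely many resonances obstruct $C^\infty$ normalization. Theorem \ref{t4}$(a)$ uses this mechanism; for related divergence results on first integrals see \cite{Zh20}. The proof of Theorem \ref{t1}$(b)$ uses formal arguments of the kind found in \cite{KWZ}.

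Theorem \ref{t1} is proved in Section \ref{s2}, and Theorems \ref{t2} and \ref{t3} in Section \ref{s3}. Section \ref{s4} contains the proof of Theorem \ref{t4} and the examples.

\section{Proof of Theorem \ref{t1}}\label{s2}

\subsection{Preparation for the proof}\label{s21}

We use two standard rules, valid for functions and for formal series. Let $J$ be a multiplier of $\X$. If $\Psi$ is a change of coordinates, then $(J\circ\Psi)/\det D\Psi$ is a multiplier of the pulled back field. If $\omega$ is an analytic unit, then $\omega J$ is a multiplier of $\omega\X$.

In this subsection $A$ is hyperbolic and the origin is a center. Then $h$ is analytic and we take $w=z-h(s)$ as a coordinate. By Poincar\'e's planar theorem, an analytic near identity change of $s$ brings the system on $w=0$ to $\dot u=\ii\,\omega(uv)u$, with $\omega$ real and $\omega(0)=1$. After division of the whole field by $\omega(uv)$ we have
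\begin{equation}\label{prep}
\dot u=\ii u+a(s,w),\qquad \dot v=-\ii v+\bar a(s,w),\qquad \dot w=(A+Q(s,w))w,
\end{equation}
where $a=O(|(s,w)|^2)$, $a(s,0)=0$ and $Q(0,0)=0$. These operations preserve regularity, vanishing multiplicity, the form $P_J(0;\cdot)$ and the product form. We keep the letter $\X$ for \eqref{prep}. Its flow on $w=0$ is the rotation $R_t$ through the angle $t$.

Let $\OO=\C\{u,v,w\}$ and $\OO_0=\C\{u,v\}$ be the rings of convergent series, and let $I\subset\OO$ be the ideal generated by $w_1,\dots,w_d$. The quotient $\G_k=I^k/I^{k+1}$ is the free $\OO_0$--module of forms of degree $k$ in $w$. For a function $b$ put
\[
L_bF=\X(F)-bF,\qquad T_b^tF=\exp\Big(-\int_0^tb\circ\vp_\tau\,d\tau\Big)\,F\circ\vp_t\quad(t\in\R).
\]
For $b\in\OO$ the operators $T_b^t$ form a group on $\OO$ with generator $L_b$, and they preserve every $I^k$. When $b=\dv\X$ we write $L$ and $T^t$. The multipliers are the real elements of $\ker L$.

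Let $B_t(s)$ be the fundamental matrix of $\dot w=(A+Q(R_ts,0))w$ with $B_0(s)=\mathrm{Id}$, and put $B(s)=B_{2\pi}(s)$. Thus $B(0)=e^{2\pi A}$. On $\G_k$ the operator $T_b^{2\pi}$ is the $\OO_0$--linear map
\begin{equation}\label{mono}
(T_b^{2\pi}P)(s;w)=\exp\Big(-\int_0^{2\pi}b(R_ts,0)\,dt\Big)P(s;B(s)w).
\end{equation}
On $w=0$ we have $\dv\X=\tr(A+Q)$, so Liouville's formula gives
\begin{equation}\label{liou}
\exp\int_0^{2\pi}\dv\X(R_ts,0)\,dt=\det B(s).
\end{equation}
If $a=0$, then $s\circ\vp_t=R_ts$ everywhere. In that case $T^{2\pi}$ is $\OO_0$--linear also on the free module $\OO/I^N$. Its matrix there is block triangular, with the maps \eqref{mono} for $0\le k<N$ as diagonal blocks.

\begin{lemma}\label{l1}
The following statements hold for system \eqref{prep}.
\begin{itemize}
\item[$(a)$] If $b\in\OO$ and $\langle\kappa,\lambda\rangle-b(0)\notin\ii\Z$ for all $\kappa\in\Z_+^d$ with $|\kappa|=k$, then $L_b$ is bijective on $\G_k$.
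\item[$(b)$] $L$ has a nonzero kernel on $\G_d$. If $a=0$ and $N>d$, it has a nonzero kernel on $\OO/I^N$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ At $s=0$ the eigenvalues of \eqref{mono} are $\exp\big(2\pi(\langle\kappa,\lambda\rangle-b(0))\big)\neq1$. So $T_b^{2\pi}-\mathrm{Id}$ is invertible on $\G_k$. It is the product of the commuting operators $L_b$ and $\int_0^{2\pi}T_b^t\,dt$, hence $L_b$ is invertible.

$(b)$ Fix $s$, and let $\beta_1,\dots,\beta_d$ be the eigenvalues of $B(s)$. By \eqref{mono} and \eqref{liou}, the matrix of $T^{2\pi}$ on $\G_d$ has at $s$ the eigenvalues $\beta^\kappa/(\beta_1\cdots\beta_d)$, $|\kappa|=d$. The choice $\kappa=(1,\dots,1)$ gives $1$. Therefore $\det(T^{2\pi}-\mathrm{Id})$ vanishes identically, on either of the two modules. Since $\OO_0$ is a domain, the module contains some $K\ne0$ with $T^{2\pi}K=K$.

The function $t\mapsto T^tK$ is $2\pi$--periodic, so one of its Fourier coefficients
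\[
K_m=\frac1{2\pi}\int_0^{2\pi}e^{-\ii mt}\,T^tK\,dt
\]
is nonzero. Integration by parts gives $LK_m=\ii mK_m$. Then $v^mK_m$ if $m\ge0$, or $u^{-m}K_m$ if $m<0$, is a nonzero element of the kernel.
\end{proof}

\begin{lemma}\label{l2}
Suppose that $\re\lambda_j<-\alpha<0$ for all $j$. If $b\in\OO$, $N\ge1$ and $N\alpha+\re b(0)>0$, then $L_b$ is bijective on $I^N$.
\end{lemma}

\begin{proof}
Choose a Hermitian norm with $\re\langle Aw,w\rangle\le-\alpha'|w|^2$ for some $\alpha'>\alpha$. As long as a forward orbit stays in a small complex neighborhood of the origin, it satisfies $|w(t)|\le e^{-\alpha t}|w(0)|$. Since $a=O(|w|)$, it also satisfies $|u(t)|\le|u(0)|+C|w(0)|$, and likewise for $v$. So orbits starting close enough to the origin stay in any prescribed neighborhood for all $t\ge0$.

It follows that for $F\in I^N$ there is $\eta>0$ with $|T_b^tF|\le Ce^{-\eta t}|w|^N$ for $t\ge0$, on a fixed complex neighborhood. Then $G=-\int_0^\infty T_b^tF\,dt$ is holomorphic, lies in $I^N$, and solves $L_bG=F$. If $L_bF=0$, then $F=T_b^tF\to0$, so $F=0$.
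\end{proof}

Replacing $(t,y)$ by $(-t,-y)$ changes $A$ to $-A$. So under $(S)$ we may always assume the hypothesis of Lemma \ref{l2} on the eigenvalues.

\subsection{Proof of Theorem \ref{t1}}\label{s22}

$(a)$ We first reduce to $a=0$. By Lemma \ref{l2} with $b=\ii$ and $N=1$, there is $G\in I$ with $L_{\ii}G=a$. Its linear part $\ell(w)$ satisfies $\ell\circ A=\ii\ell$, hence vanishes. The function $u-G$ satisfies $\X(u-G)=\ii(u-G)$. Taking its real and imaginary parts as new coordinates $x,y$, we obtain \eqref{prep} with $a=0$. In particular $\Phi=uv$ is a first integral.

Choose $N>d$ so large that $L$ is bijective on $I^N$. Then the projection $\OO\to\OO/I^N$ maps $\ker L$ isomorphically onto the kernel $\mathcal K$ of $L$ on $\OO/I^N$, and this isomorphism is $\C\{\Phi\}$--linear. By Lemma \ref{l1}$(b)$, $\mathcal K\neq0$.

Next we show that $\mathcal K$ is finitely generated over $\C\{\Phi\}$. As $\OO_0$ is Noetherian, the $\OO_0$--span of $\mathcal K$ is generated by finitely many $K_1,\dots,K_q\in\mathcal K$. Let $K=\sum c_jK_j\in\mathcal K$ with $c_j\in\OO_0$. Applying $T^t$ gives $K=\sum(c_j\circ R_t)K_j$. Averaging over $t$ replaces each $c_j$ by an element of $\C\{uv\}$. Thus $\mathcal K$ is finitely generated and torsion free over a principal ideal domain, and so it is free.

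To bound the rank, consider a relation $\sum c_jK_j=0$ over $\OO_0$ among the elements of a basis of $\mathcal K$. Apply $T^t$ and take the $m$th Fourier coefficient. After division by $u^m$ or $v^{-m}$ we get a relation over $\C\{uv\}$, which must be trivial. Hence all $c_j$ vanish. So the rank is at most the nullity of $T^{2\pi}-\mathrm{Id}$ over the fraction field of $\OO_0$, and this is at most its nullity at $s=0$. At $s=0$ the eigenvalues of $T^{2\pi}$ are $\exp\big(2\pi(\langle\kappa,\lambda\rangle-\tr A)\big)$, $|\kappa|<N$. At most $r(A)$ of them equal $1$.

Since $L$ is real, $\ker L$ is the complexification of the module of real analytic multipliers. That module is therefore free over $\R\{\Phi\}$ of the same rank. Finally $\tr A\ne0$ is real, so $L$ is injective on $\G_0$ by Lemma \ref{l1}$(a)$. Hence every analytic multiplier vanishes on $w=0$.

$(b)$ Pass to a formal Poincar\'e--Dulac normal form in complex coordinates:
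\[
\X=\X_s+\mathcal Y,\qquad \X_s=\ii u\p_u-\ii v\p_v+\sum\lambda_jw_j\p_{w_j},\qquad[\X_s,\mathcal Y]=0,
\]
where $\mathcal Y$ has nilpotent linear part. Taking the divergence of the bracket gives $\X_s(\dv\mathcal Y)=0$. So $\X-\dv\X$ is the sum of the commuting operators $\X_s-\tr A$ and $\mathcal Y-\dv\mathcal Y$. On each space of finite jets the first is semisimple and the second is nilpotent. Therefore every formal multiplier satisfies
\begin{equation}\label{ss}
\X_s(J)=(\tr A)J .
\end{equation}
The solutions of \eqref{ss} form a free $\C[[\rho]]$--module of rank $r(A)$. A basis consists of the monomials $w^\kappa$, $\kappa\in\mathcal R$, each multiplied by a suitable power of $u$ or of $v$.

By $(S)$, the resonant terms in $\dot u$ and $\dot v$ do not contain $w$. Hence $\X(\rho)=\gamma(\rho)$ identically, and $\gamma\ne0$. Suppose that some formal multipliers $J_j$ are independent over $\C$ but dependent over the field $\C((\rho))$. Take a shortest relation $\sum c_j(\rho)J_j=0$, with one coefficient equal to $1$. Applying $\X-\dv\X$ gives the shorter relation $\sum\gamma c_j'J_j=0$. So all $c_j$ are constant, a contradiction. Thus at most $r(A)$ multipliers are linearly independent.

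The final assertion of the theorem follows, since for a center and $J\neq0$ the multipliers $\Phi^jJ$, $j\ge0$, are linearly independent. \qed

\section{Proof of Theorems \ref{t2} and \ref{t3}}\label{s3}

\subsection{Preparation for the proofs}

Let $\M$ be any center manifold. The change $(s,z)\mapsto(s,w)$ has Jacobian $1$. In the new coordinates
\[
\vp_t(s,\ve w)=\big(\psi_t(s)+o(1),\ \ve B_t(s)w+o(\ve)\big)\qquad(\ve\to0),
\]
where $\psi_t$ is the flow on $\M$ and $B_t(s)$ is an invertible matrix. The matrix $D\vp_t(s,0)$ is block triangular. For a regular multiplier, evaluate \eqref{flow} at $(s,\ve w)$, divide by $\ve^d$ and let $\ve\to0$. This gives
\begin{equation}\label{pp}
P_J\big(\psi_t(s);B_t(s)w\big)=\det D\psi_t(s)\,\det B_t(s)\,P_J(s;w).
\end{equation}

\begin{lemma}\label{l3}
A product of $d$ independent linear forms is semistable. If $J$ is a $C^2$ multiplier of product form \eqref{prod}, then $\M=\{f_1=\dots=f_d=0\}$ is a center manifold, $J$ is regular along $\M$, and $P_J(0;\cdot)=\zeta_1\cdots\zeta_d$.
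\end{lemma}

\begin{proof}
By compactness and Hadamard's inequality, there is $c>0$ such that
\[
\|\ell_1\cdots\ell_d\|\ge c\,\|\ell_1\|\cdots\|\ell_d\|\ge c\,|\det(\ell_1,\dots,\ell_d)|
\]
for all linear forms $\ell_j$. The determinant is constant on $SL(d,\C)$--orbits. This proves the first assertion.

By the Implicit Function Theorem, $\M$ is a $C^2$ graph tangent to the $s$ plane. If exactly $m$ of the $f_j$ vanish at a point $p$ near the origin, then $J$ vanishes to order exactly $m$ on a generic line through $p$. So $\M$ is the set of points $p$ at which $J(q)=O(|q-p|^d)$. By \eqref{flow} this set is invariant. The remaining assertions follow by expanding each $f_j$ to first order in $w$.
\end{proof}

The next lemma replaces Lemma \ref{l2} when $(S)$ is not assumed. Its first part loses less than one order in $w$ and needs no nonresonance condition.

\begin{lemma}\label{l4}
Consider \eqref{prep} on $\R^n$, with $A$ hyperbolic. Let $b$ and $F$ be complex valued $C^\infty$ germs with $F=O(|w|^N)$, where $N\ge1$ is an integer.
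\begin{itemize}
\item[$(a)$] The equation $L_bG=F$ has a continuous solution $G=O(|w|^{N-1/2})$.
\item[$(b)$] For each $k$ there is $N_0$, depending only on $k$, $A$ and $b(0)$, such that for $N\ge N_0$ this solution can be chosen of class $C^k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c$ be a real number different from all $\re\lambda_j$, to be chosen below. Split $w=w_-+w_+$ according to the eigenvalues with real part below and above $c$. There are $\eta>0$ and a Euclidean norm, for which the splitting is orthogonal, such that
\[
\langle Aw_-,w_-\rangle\le(c-2\eta)|w_-|^2,\qquad\langle Aw_+,w_+\rangle\ge(c+2\eta)|w_+|^2 .
\]
Multiply $a$, $Q$, $b-b(0)$ and $F$ by $\chi(\cdot/\delta)$, where $\chi$ is a cutoff function equal to $1$ near the origin. For small $\delta$ we get a complete field on $\R^n$ with $\|Q\|\le\eta/3$, and $|b-b(0)|\le\eta/3$ everywhere. The first derivative of the field is bounded in terms of $A$ alone, and its higher derivatives are bounded.

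Consider the cones $K_-=\{|w_+|\le2|w_-|\}$ and $K_+=\{|w_-|\le2|w_+|\}$. On $K_\pm$ we have $|w|\le3|w_\pm|$. Hence, along orbits with $w\neq0$,
\[
\frac{d}{dt}\log|w_-|\le c-\eta\ \text{ on }K_-,\qquad\frac{d}{dt}\log|w_+|\ge c+\eta\ \text{ on }K_+ .
\]
So $|w_+|/|w_-|$ strictly increases on $K_-\cap K_+$. It follows that $K_-$ is backward invariant and $K_+$ is forward invariant. Thus, if $t\ge0$ and $w(t)\in K_-$, or if $t\le0$ and $w(t)\in K_+$, the orbit lies in that cone at all times between $0$ and $t$. In both cases
\begin{equation}\label{cone}
|w(t)|\le3e^{ct-\eta|t|}\,|w(0)| .
\end{equation}

Write $1=\theta_-(w)+\theta_+(w)$, with $\theta_\pm$ smooth on $w\ne0$, homogeneous of degree zero and supported in $K_\pm$. Put $F_\pm=\theta_\pm F$ and
\begin{equation}\label{sol}
G=-\int_0^\infty T_b^tF_-\,dt+\int_{-\infty}^0T_b^tF_+\,dt .
\end{equation}
Estimate \eqref{cone} is available on the support of each integrand. If the integrals converge absolutely, then $T_b^\tau G$ is given by the same formula with the limit $0$ replaced by $\tau$. Differentiation at $\tau=0$ then gives $L_bG=F_-+F_+=F$.

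$(a)$ Choose $\nu\in(N-\frac12,N)$ so that $c=\re b(0)/\nu$ differs from all $\re\lambda_j$. If $\re b(0)=0$, this holds because $A$ is hyperbolic. Since $|F|\le C|w|^\nu$, the integrands in \eqref{sol} are bounded by
\[
Ce^{-t\re b(0)+\eta|t|/3}\,e^{\nu ct-\nu\eta|t|}\,|w|^\nu\le Ce^{-\eta|t|/6}\,|w|^\nu .
\]
So $G$ is continuous and $G=O(|w|^\nu)$.

$(b)$ Choose $c=0$, so that $\eta$ depends only on $A$. For $N>k$ the functions $F_\pm$ are $C^k$, and their derivatives of order at most $k$ are $O(|w|^{N-k})$. By the variational equations, the derivatives of $\vp_t$ of orders $1$ to $k$ grow at most exponentially in $|t|$. So do $\exp(-\int_0^tb\circ\vp_\tau\,d\tau)$ and its derivatives up to order $k$. The rates depend only on $k$, $A$ and $b(0)$. By \eqref{cone}, the derivatives of the integrands up to order $k$ are therefore bounded by $Ce^{(\sigma-(N-k)\eta)|t|}|w|^{N-k}$, with $\sigma$ depending only on the same data. If $(N-k)\eta>\sigma$, then $G$ is $C^k$. The same estimate without derivatives gives $G=O(|w|^N)$.
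\end{proof}

\begin{lemma}\label{l5}
Let system \eqref{prep} satisfy $(H_0)$, and let $\zeta_j\neq0$ be linear forms with $\zeta_j\circ A=\lambda_j\zeta_j$. There are $\Lambda_j\in\C\{uv\}$, $\ell_j\in\G_1$ and $g_0\in\OO_0$ with $\Lambda_j(0)=\lambda_j$, $\ell_j(0;\cdot)=\zeta_j$ and $g_0(0)=0$, such that
\[
L_{\Lambda_j}\ell_j\in I^2,\qquad \X(g_0)-\Big(\dv\X-\sum\Lambda_j\Big)\in I .
\]
For real $s$, $\Lambda_j$ is real if $\lambda_j$ is real, and conjugate eigenvalues give conjugate $\Lambda_j$.
\end{lemma}

\begin{proof}
By $(H_0)$ the eigenvalues of $B(0)$ are simple. They extend to holomorphic eigenvalues $\beta_j(s)$ of $B(s)$, with holomorphic eigenforms $\tilde\ell_j(s;\cdot)$ equal to $\zeta_j$ at $s=0$. The identity $B(R_ts)B_t(s)=B_t(s)B(s)$ shows that $\beta_j$ is invariant under rotations. Hence $\beta_j=\exp(2\pi\Lambda_j(uv))$ with $\Lambda_j(0)=\lambda_j$. The last assertion of the lemma holds because $B(s)$ is real for real $s$.

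By \eqref{mono}, $T_{\Lambda_j}^{2\pi}\tilde\ell_j=\tilde\ell_j$ in $\G_1$. So the average $\ell_j=\frac1{2\pi}\int_0^{2\pi}T_{\Lambda_j}^t\tilde\ell_j\,dt$ is annihilated by $L_{\Lambda_j}$ in $\G_1$. At $s=0$ the integrand equals $\zeta_j$ for all $t$.

Let $E\in\OO_0$ be the restriction of $\dv\X-\sum\Lambda_j$ to $w=0$. By \eqref{liou}, $\exp\int_0^{2\pi}E(R_ts)\,dt=1$. Since $E(0)=0$, the integral is zero. So $E$ contains no monomial $u^pv^q$ with $p=q$. Dividing the coefficient of $u^pv^q$ by $\ii(p-q)$ gives $g_0$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Let $\Delta$ be a homogeneous invariant of degree $q>0$ which does not vanish at the semistable form in the statement. Write an invertible matrix as $B=cB'$ with $\det B'=1$. For a form $P$ of degree $d$ we get
\[
\Delta(P\circ B)=c^{dq}\Delta(P)=(\det B)^q\Delta(P).
\]
Put $W(s)=|\Delta(P_J(s;\cdot))|^{1/q}$ and apply $\Delta$ to \eqref{pp}. The powers of $\det B_t(s)$ cancel, and
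\begin{equation}\label{iif}
W(\psi_t(s))=\det D\psi_t(s)\,W(s).
\end{equation}
Thus $W$ is a continuous inverse integrating factor on $\M$. In the rest of the proof we may assume that a focus is attracting on $\M$.

$(a)$ Here $W(0)>0$. If the origin were a focus, the images $\psi_t(U)$ of a small disc $U$ would shrink to the origin as $t\to\infty$. By \eqref{iif}, $\det D\psi_t$ has a positive lower bound on $U$, independent of $t\geq0$. So the area of $\psi_t(U)$ does not tend to zero, a contradiction.

$(b)$ Here $W/\rho^\mu$ has a positive limit at the origin. This property and \eqref{iif} persist under a near identity change of $s$, with the usual rule for $W$. So we may assume that the field on $\M$ is in normal form up to degree $2l-1$. Then
\[
\dot\rho=c\rho^l+O(\rho^{l+1/2}),\qquad\dv(\X|_\M)=cl\rho^{l-1}+O(\rho^{l-1/2}),\qquad c<0 .
\]
Along an orbit tending to the origin, \eqref{iif} gives $\frac d{dt}\log(W/\rho^l)=O(\rho^{l-1/2})$. Hence $\frac d{d\rho}\log(W/\rho^l)=O(\rho^{-1/2})$, which is integrable at $0$. So $W/\rho^l$ also has a positive finite limit along the orbit, and $\mu=l$. \qed

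\subsection{Proof of Theorem \ref{t3}}

$(a)$ {\it Focus.} Take regular multipliers $J_1,\dots,J_m$ with different vanishing multiplicities, and a small $s_0\ne0$. By \eqref{pp}, a nontrivial linear relation among the forms $P_{J_j}(s_0;\cdot)$ would persist, with the same coefficients, along the half orbit from $s_0$ to the origin. This is impossible, because the term of least multiplicity dominates the others near the origin. So $m$ is at most the dimension $\binom{2d-1}d$ of the space of forms.

{\it Center.} We work with \eqref{prep}. Lemma \ref{l1}$(b)$ gives a form $P\neq0$ of degree $d$ in $w$, with analytic coefficients, such that $LP\in I^{d+1}$. Passing to its real or imaginary part, we take $P$ real. It satisfies
\[
P(R_ts;B_t(s)w)=\det B_t(s)\,P(s;w).
\]
Hence its norms at any two points of a small circle $\rho=\mathrm{const}$ are comparable, with a constant independent of the circle. On the ray $s=(r,0)$ it is analytic in $r$ and not identically zero. Therefore $\|P(s;\cdot)\|$ is comparable to $\rho^{\mu}$ for some $\mu\in\frac12\Z_+$.

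For every $j\ge0$ we have $L(\rho^jP)\in I^{d+1}$, since $\X(\rho)\in I$. By Lemma \ref{l4}$(a)$ there is a continuous $G=O(|w|^{d+1/2})$ with $LG=L(\rho^jP)$. Then $\rho^jP-\re G$ is a regular multiplier of vanishing multiplicity $\mu+j$.

$(b)$ {\it Sufficiency} follows from Lemma \ref{l3} and Theorem \ref{t2}$(a)$.

{\it Necessity.} Choose the $\zeta_j$ in Lemma \ref{l5} real or in conjugate pairs. The form $P=\re(e^{g_0}\ell_1\cdots\ell_d)$ satisfies $LP\in I^{d+1}$ and $P(0;\cdot)=\zeta_1\cdots\zeta_d$. As in $(a)$, Lemma \ref{l4}$(a)$ turns it into a regular multiplier with principal part $P$.

$(c)$ {\it Sufficiency} again follows from Lemma \ref{l3} and Theorem \ref{t2}$(a)$.

{\it Necessity.} With the notation of $(b)$ we solve
\begin{equation}\label{eig}
\X(f_j)=\Lambda_jf_j\quad(j=1,\dots,d),\qquad\X(g)=\dv\X-\sum\Lambda_j .
\end{equation}
By $(H)$ and Lemma \ref{l1}$(a)$, $L_{\Lambda_j}$ is bijective on $\G_m$ for $m\ge2$. Applying $(H)$ to $\kappa+e_j$ shows that $\langle\kappa,\lambda\rangle\notin\ii\Z$ for $\kappa\in\Z_+^d\setminus\{0\}$. So $L_0=\X$ is bijective on $\G_m$ for $m\ge1$. Starting from $\ell_j$ and $g_0$, we can therefore solve \eqref{eig} in $\OO$ modulo $I^N$, for any $N$. For large $N$ the remainders are removed by Lemma \ref{l4}$(b)$ in the class $C^k$. Under $(S)$ they are removed by Lemma \ref{l2} in the analytic class.

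Replace $g$, and each $f_j$ with $\lambda_j$ real, by its real part. For each pair of conjugate eigenvalues use one $f_j$ and its conjugate. Equations \eqref{eig} still hold. So $J=f_1\cdots f_d\,e^g$ is a multiplier of product form. \qed

\section{Proof of Theorem \ref{t4} and examples}\label{s4}

\subsection{Preparation for the proof}

Suppose that $\re\lambda_1>0>\re\lambda_2$. We may take $A$ in real Jordan form. It is then block triangular, with diagonal blocks of order one, or of order two representing complex numbers. Let $\Gamma$ be block diagonal with blocks of the same kind. Then $A_\rho=A+\rho\Gamma$ has the eigenvalues $\lambda_j(\rho)=\lambda_j+\rho c_j$, where the $c_j$ are the eigenvalues of $\Gamma$. We choose the $c_j$ linearly independent over $\mathbb Q$, with $\re c_j>0$.

Call $\rho>0$ \emph{generic} if $\langle\kappa,\lambda(\rho)\rangle\notin\ii\Z$ for all $\kappa\in\Z^d\setminus\{0\}$. All but countably many values are generic. Put $\mathcal D_\rho=\langle A_\rho z,\p_z\rangle$ and $\mathcal E=\langle z,\p_z\rangle$.

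Let $g=\sum_{i\ge1}g_i(z)$ be a series, with $g_i$ homogeneous of degree $i$. The equation
\begin{equation}\label{V}
(\mathcal D_\rho+g\,\mathcal E)V=(\mathcal Eg)V,\qquad V=1+V_1+V_2+\cdots,
\end{equation}
reads in degree $j\ge1$
\begin{equation}\label{rec}
\mathcal D_\rho V_j=jg_j+\sum_{i=1}^{j-1}(2i-j)g_iV_{j-i}.
\end{equation}
For generic $\rho$ it has a unique formal solution. The coefficients of each $V_j$ are rational functions of $\rho$.

\begin{lemma}\label{l6}
There are a real entire function $g$ with $g(0)=0$, positive numbers $\rho_m\to0$ and integers $n_m$, such that $V_{n_m}$ has a pole at $\rho_m$ for every $m$.
\end{lemma}

\begin{proof}
For small $\rho>0$ the eigenvalues of $A_\rho$ are distinct, and the ratio $-\re\lambda_2(\rho)/\re\lambda_1(\rho)$ is positive and strictly decreasing. So there are $\rho_m\downarrow0$ and positive integers $p_m,q_m$ with
\[
p_m\re\lambda_1(\rho_m)+q_m\re\lambda_2(\rho_m)=0 .
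\]
Passing to multiples, we make $n_m=2(p_m+q_m)$ strictly increasing. Let $\ell_1,\ell_2$ be eigenforms of $A_{\rho_m}$ for these two eigenvalues. Then $\sigma_m=|\ell_1|^{2p_m}|\ell_2|^{2q_m}$ is a nonzero real form of degree $n_m$ in the kernel of $\mathcal D_{\rho_m}$. Since $\mathcal D_{\rho_m}$ is diagonalizable, $\sigma_m$ is not in its image. Hence $\mathcal D_\rho^{-1}\sigma_m$ has a pole at $\rho_m$.

Scale $\sigma_m$ so that the absolute values of its coefficients have sum $1/n_m!$. For any choice of $\ve_m\in\{0,1\}$ the function $g=\sum\ve_m\sigma_m$ is entire. By \eqref{rec}, $V_{n_m}$ is the sum of $n_m\ve_m\mathcal D_\rho^{-1}\sigma_m$ and a term determined by $\ve_1,\dots,\ve_{m-1}$. So at least one of the two values of $\ve_m$ gives a pole at $\rho_m$. We choose the $\ve_m$ inductively in this way.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}

$(a)$ With $g$ from Lemma \ref{l6}, consider
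\[
\dot x=-y,\qquad\dot y=x,\qquad\dot z=\big(A+(x^2+y^2)\Gamma\big)z+g(z)z .
\]
The origin is a center on $z=0$. If $\theta$ is the polar angle, then
\[
\X=\p_\theta+\mathcal D_\rho+g\,\mathcal E,\qquad\dv\X=\tr A_\rho+d\cdot g+\mathcal Eg .
\]
Let $J$ be a $C^\infty$ multiplier and let $\sum J_k(s;z)$ be its Taylor series in $z$. Each $J_k$ is a form of degree $k$ in $z$ with coefficients smooth in $s$.

Fix a small circle with generic $\rho$. On it, consider formal series in $z$ which solve the multiplier equation and have coefficients $2\pi$--periodic in $\theta$. The lowest nonzero term of such a series is annihilated by $\p_\theta+\mathcal D_\rho-\tr A_\rho$. On forms of degree $k\ne d$ the operator $\mathcal D_\rho-\tr A_\rho$ has no eigenvalue in $\ii\Z$. So every nonzero solution starts in degree exactly $d$.

In particular $J_k=0$ for $k<d$, and $\X(J_d)=(\tr A_\rho+d\cdot g)J_d$ on the circle. By \eqref{V}, $J_dV$ is then a solution. It has the same term of degree $d$ as $\sum J_k$, so the two series coincide:
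\begin{equation}\label{fac}
J_{d+j}=J_dV_j\qquad(j\ge1,\ \rho\text{ generic}).
\end{equation}

For forms of fixed degrees the norm of a product is at least a positive constant times the product of the norms. Take $m$ large and $j=n_m$ in \eqref{fac}, and let $\rho\to\rho_m$ through generic values. The left hand side stays bounded, while $\|V_{n_m}\|\to\infty$. Hence $J_d=0$ on the circle $\rho=\rho_m$.

A smooth function which vanishes on a sequence of circles shrinking to the origin is flat there. So $J_d=O(\rho^N)$ for every $N$. Each $V_j$ has at most a pole at $\rho=0$. By \eqref{fac} and continuity, every $J_k$ is flat at $s=0$. Thus $J$ is flat at the origin. The second assertion of $(a)$ now follows from Theorem \ref{t1}$(a)$.

$(b)$ Sufficiency is contained in Theorem \ref{t3}$(c)$, and $(S)$ is necessary by $(a)$. Assume that $(S)$ holds and $(H)$ fails.

In an analytic multiplier \eqref{prod} the $f_j$ are pairwise nonassociated primes of $\OO$. So $f_j$ divides $\X(f_j)$. Thus the complex hypersurface $f_j=0$ is invariant, and $\zeta_j$ is an eigenform of $A$. If $A$ is not diagonalizable, the linear center therefore has no such multiplier.

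Otherwise take complex eigencoordinates $w_1,\dots,w_d$, real or in conjugate pairs. There is a relation $\lambda_j=\langle\kappa,\lambda\rangle+\ii(p-q)$ with $\kappa\ne e_j$ and $p,q\ge1$. Hyperbolicity gives $\kappa\neq0$, and $(S)$ gives $\kappa_j=0$. Let $\mathcal Y$ be the sum of $u^pv^qw^\kappa\p_{w_j}$ and its complex conjugate. It is homogeneous of some degree $\nu\ge3$. With $\X_s$ the linear field, $\X_s+\mathcal Y$ has a center on $w=0$.

Suppose that this field has an analytic multiplier of product form. The linear parts of the factors form a basis of eigenforms. So one of them, say $\zeta$, has the eigenvalue $\lambda_j$ and involves $w_j$. Complete $u,v,\zeta$ to a system of eigencoordinates. The corresponding invariant hypersurface is a graph $\zeta=\phi$, where $\phi$ has order at least two in the other coordinates. The terms of degree $\nu$ in the invariance equation give
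\[
(\X_s-\lambda_j)\phi_\nu=\mathcal Y(\zeta)\big|_{\zeta=0}.
\]
The right hand side lies in the kernel of the semisimple operator $\X_s-\lambda_j$, so it vanishes. Hence $\zeta$ divides $\mathcal Y(\zeta)$. But $\mathcal Y(\zeta)$ is a nonzero polynomial which does not involve $w_j$. This contradiction finishes the proof. \qed

\subsection{Examples}

In the first three examples the focus is given by
\begin{equation}\label{foc}
\dot x=-y+\tfrac12\rho x,\qquad\dot y=x+\tfrac12\rho y .
\end{equation}
This planar system has $\dot\rho=\rho^2$ and divergence $2\rho$.

\begin{example}\label{x1}
Consider the linear center with $\dot z_1=-z_1$, $\dot z_2=z_1-z_2$. By \eqref{ss}, its analytic multipliers are quadratic forms in $z$, with coefficients depending on $\rho$, which are annihilated by $z_1\p_{z_2}$. So they are the functions $c(\rho)z_1^2$. For $c\neq0$ put $\beta=\rho^2c'/c-2\rho$, which is analytic with $\beta(0)=0$. Then $c(\rho)z_1^2$ is also a multiplier of the focus formed by \eqref{foc} and
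\[
\dot z_1=-z_1,\qquad\dot z_2=z_1-z_2+\beta(\rho)z_2 .
\]
For this $A$, no condition on one analytic multiplier alone can characterize the centers.
\end{example}

\begin{example}\label{x2}
Let $A$ be real diagonal and satisfy $(S)$. The focus formed by \eqref{foc} and $\dot z=Az$ has the $r(A)$ multipliers $\rho^2z^\kappa$, $\kappa\in\mathcal R$. So the bound in Theorem \ref{t1}$(b)$ is attained.
\end{example}

\begin{example}\label{x3}
Take \eqref{foc} with $\dot z_1=-z_1+z_2$ and $\dot z_2=-z_2+\rho z_1$. By \eqref{ss}, a formal multiplier has the form $az_1^2+bz_1z_2+cz_2^2$ with $a,b,c\in\R[[\rho]]$. With $\delta=\rho^2\frac d{d\rho}-2\rho$ the equations are
\[
\delta a+\rho b=0,\qquad\delta b+2a+2\rho c=0,\qquad\delta c+b=0 .
\]
Eliminating $a$ and $b$ gives $\frac12\delta^3c-\delta(\rho c)-\rho\,\delta c=0$. If $c=\rho^m+\cdots$, the left hand side is $(3-2m)\rho^{m+2}+\cdots\ne0$. So this focus has no nonzero formal multiplier. In particular the existence theorem for foci \cite[Theorem 1.2]{Zh14} has no analogue under $(S)$ alone.
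\end{example}

\begin{example}\label{x4}
Let $J=z_1z_2+\rho^2$ and $\mathcal Z=x\p_x+y\p_y-z_1\p_{z_1}-z_2\p_{z_2}$. The field
\[
\X=-y\p_x+x\p_y+z_1\p_{z_1}-z_2\p_{z_2}+J\mathcal Z
\]
satisfies $\X(J)=J\mathcal Z(J)=J\dv\X$. On $z=0$ it has a focus, since $\dot\rho=2\rho^3$. So in Theorem \ref{t2}$(a)$ it is not enough that the lowest Taylor term of $J$ be semistable. Regularity along $\M$ is needed.
\end{example}

\end{document}
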